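# Finite Size Particles in a Forced Cellular Flow: A Proof of the Pitchfork Bifurcation of Tori and a Reversal of Its Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Maxey–Riley equations in a periodically forced cellular flow have shown a pitchfork bifurcation of tori, supercritical for heavy particles and subcritical for light ones. We prove that this bifurcation occurs for weak inertia and fast forcing of any amplitude. To leading order it takes place at one universal settling speed. Its type is the sign of an explicit coefficient, and the observed rule is reversed when the forcing is strong and fast enough. We also find the limit set of every trajectory on both sides of the bifurcation. For most forcing frequencies the transition occurs at a single particle size. For the others it is confined to a window thinner than any power of the Stokes number. The key step is a concavity property of the drift integral, derived from Kepler's equation. In the steady flow it gives the exact number of settling paths.

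## I. Introduction

A small particle with inertia does not follow the fluid around it. Its motion is dissipative [1], so particles can collect on attractors even in an incompressible flow. The standard test case is a lattice of vortices under gravity. Stommel [2] described it without inertia. Maxey and Corrsin [3] and Maxey [4] found numerically that inertia concentrates the particles on isolated paths.

The closest rigorous work is that of Rubin, Jones and Maxey [5]. For very heavy, weakly inertial particles in the steady flow, they proved that almost all particles settle and approach finitely many periodic paths. They examined bifurcations of these paths through a symmetric one-dimensional map. We take from them the reduction to a slow manifold and the idea of following the drift across streamlines. Slow manifolds for unsteady flows are treated in [6]. Levi and Okunev [7] have analyzed the steady flow with oblique gravity.

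Zahnow and Feudel [8] simulated the periodically forced flow, in which the paths become tori. On increasing the particle size they observed a pitchfork bifurcation of tori. It was always supercritical for particles heavier than the fluid (aerosols) and always subcritical for lighter ones (bubbles). A general theory of such bifurcations exists [9–11], but to our knowledge its hypotheses have not been verified for this system. Nor do we know a proof of the exact number of paths in the steady case.

In the limit of weak inertia and fast forcing we obtain the following results.

1. The bifurcation exists and is nondegenerate. It is the only change in the number of settling tori.
2. Its location and type are given by explicit formulas. The rule of [8] holds on one side of an explicit threshold and is reversed on the other.
3. The long-term behavior of every trajectory is determined.

It is known that the mean force on a particle in an oscillatory flow can change sign with the frequency [12,13]. What is new in the second result is its consequence for the tori.

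Section II reduces the equations to the plane. Section III states the theorem and analyzes the drift of the particles. Section IV constructs the tori and completes the proof. Section V summarizes the results and their limits.

## II. System of Equations

We use the model of [4,8], which omits the history force and the Faxén terms:

$$
\frac{dV}{dt}=A(u-V+We_2)+R\Big(u+\frac V2\Big)\cdot\nabla u+\frac{3R}{2}\,\partial_t u ,\tag{2.1}
$$

$$
u=(1+k\sin\omega t)\,(\sin\pi X_1\cos\pi X_2,\,-\cos\pi X_1\sin\pi X_2).
$$

Here $V=dX/dt$, $A$ is the inverse Stokes number, and $W$ is the settling velocity in still fluid. The mass ratio parameter satisfies $0\le R<2/3$ for aerosols and $2/3<R\le2$ for bubbles. Equation (2.1) is the vector equation of [8]. The component form printed there has an additional factor $1/2$ in the term $u\cdot\nabla u$, which we do not adopt.

Reflecting $X_2$ if necessary, we replace $W$ by $w=|W|$. We put

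$$
\varepsilon=\frac{\pi}{Aw},\qquad \Omega=\frac{\omega}{Aw},\qquad \sigma=\frac\omega A=\Omega w .
$$

For a particle of size class $\alpha$ one has $A\propto\alpha^{-2/3}$ and $w\propto\alpha^{2/3}$ [8]. Increasing the size therefore means increasing $w$ at fixed $\varepsilon$ and $\Omega$. Our small parameter is $\varepsilon$.

Let $z=(x,y)=\pi X$, taken modulo $2\pi$, and multiply time by $\pi$. With $U=(\sin x\cos y,-\cos x\sin y)$ and $f(\phi)=1+k\sin\phi$, the equations become

$$
\dot z=v,\qquad \dot\phi=\frac\Omega\varepsilon,\qquad
\varepsilon\dot v=\frac{fU+we_2-v}{w}+\frac{3R}{2}\Omega f'U+\varepsilon Rf\Big(fU+\frac v2\Big)\cdot\nabla U .\tag{2.2}
$$

They are invariant under reflection in the *walls* $x=0,\pi$ and under the glide reflection

$$
S(x,y)=(\pi-x,\;y+\pi).
$$

It suffices to describe the *column* $0\le x\le\pi$.

### A. Slow manifold

In the fast time $t/\varepsilon$, the system with $\varepsilon=0$ has the attracting invariant graph $v=v_0=g(\phi)U+we_2$. Here $g$ is the periodic solution of $\sigma g'+g=f+\frac32R\sigma f'$, that is,

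$$
g=1+k\,\mathrm{Im}\Big(\frac{1+\frac32iR\sigma}{1+i\sigma}\,e^{i\phi}\Big).
$$

By Fenichel's theorem [14], for small $\varepsilon$ this graph continues to an invariant graph $v=v_0+\varepsilon v_1+\dots$. It is smooth to any prescribed finite order in all variables and parameters, and it inherits the symmetries. A neighborhood of it has a $C^1$ fibration, along which each solution converges exponentially to a solution on the graph. Every solution enters this neighborhood, because

$$
\varepsilon\tfrac{d}{dt}(v-v_0)=-(v-v_0)/w+O\big(\varepsilon(1+|v|)\big).
$$

The terms of order $\varepsilon$ in (2.2) give

$$
\Omega\,\partial_\phi v_1+v_1/w=Rf\big(fU+\tfrac12v_0\big)\cdot\nabla U-g\,v_0\cdot\nabla U .
$$

Denote the mean over $\phi$ by brackets. Since $\langle f\rangle=\langle g\rangle=1$,

$$
F:=\langle v_1\rangle=w\Big[\beta\,U\cdot\nabla U-\Big(1-\frac R2\Big)w\,\partial_yU\Big],\qquad
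\beta=R\langle f^2\rangle+\frac R2\langle fg\rangle-\langle g^2\rangle .
$$

The means are

$$
\langle f^2\rangle=1+\frac{k^2}2,\qquad
\langle fg\rangle=1+\frac{k^2}{2}\,\frac{1+\frac32R\sigma^2}{1+\sigma^2},\qquad
\langle g^2\rangle=1+\frac{k^2}{2}\,\frac{1+\frac94R^2\sigma^2}{1+\sigma^2}.
$$

Hence

$$
\boxed{\;\beta=\Big(\frac{3R}{2}-1\Big)\Big(1+\frac{k^2}{2}\,\frac{1-R\sigma^2}{1+\sigma^2}\Big).\;}\tag{2.3}
$$

Since $U\cdot\nabla U=\frac12(\sin2x,\sin2y)$, we have

$$
\operatorname{div}F=w\beta\,(\cos2x+\cos2y).\tag{2.4}
$$

### B. Averaging over the forcing

Substitute $z+\varepsilon h(\phi)U(z)$ for $z$, where $\Omega h'=g-1$ and $\langle h\rangle=0$. The field on the slow manifold becomes

$$
U+we_2+\varepsilon\big[v_1+h(g-1)\,U\cdot\nabla U-hw\,\partial_yU\big]+O(\varepsilon^2).
$$

Both terms containing $h$ have zero mean. Further averaging steps [15] give, for any fixed $N$,

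$$
\dot z=U+we_2+\varepsilon F+\varepsilon^2F_2(z;\varepsilon)+\varepsilon^NP(z,\phi;\varepsilon).\tag{2.5}
$$

The fields $F_2$ and $P$ are bounded, together with any prescribed number of derivatives in $(z,\phi,w,\Omega)$. Each step consists of taking means and antiderivatives with zero mean, so the symmetries are preserved. In particular, the walls are invariant under (2.5).

## III. General behavior

### A. Main result

The critical settling speed $w_c\in(0,1)$ is the unique zero of the integral (3.8) below. It depends on no parameter. A coarse quadrature by hand gives $w_c\approx0.56$, but no proof uses this value.

Fix $R$ and $k$. Let $J\subset(0,1)$ be a compact interval with $w_c$ in its interior. Let $K\subset(0,\infty)$ be a compact interval such that $\beta\neq0$ for $(w,\Omega)\in J\times K$. Below, "stable" means attracting in the full phase space. The unstable tori are of saddle type there.

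**Theorem 1.** *(a) Let $n\ge1$. For all sufficiently small $\varepsilon$ and all $\Omega\in K$ there is a value $w^\ast=w_c+O(\varepsilon)$ such that the following holds for all $w\in J$ with $|w-w^\ast|\ge\varepsilon^n$.*

*(i) The interior of each column contains the normally hyperbolic invariant two-tori listed in the table. The central torus is invariant under $S$. The two outer tori are exchanged by $S$, and their distance from the central one is of order $\sqrt{w-w^\ast}$.*

| | $w<w^\ast$ | $w>w^\ast$ | vortex orbits |
|---|---|---|---|
| $\beta<0$ (supercritical) | stable central torus | unstable central torus, two stable outer tori | unstable |
| $\beta>0$ (subcritical) | unstable central torus | stable central torus, two unstable outer tori | stable |

*(ii) Each column also contains six orbits with the period of the forcing: four saddles on the walls and two vortex orbits. Every solution of (2.2) converges to one of the tori or periodic orbits. Almost every solution converges to a stable one.*

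*(b) There are sets $K_\varepsilon\subset K$, with $\operatorname{meas}(K\setminus K_\varepsilon)\to0$ as $\varepsilon\to0$, with the following property. For $\Omega\in K_\varepsilon$ one can choose $w^\ast=w_c+O(\varepsilon)$ so that (i) and (ii) hold for every $w\in J$ other than $w^\ast$. At $w=w^\ast$ there is a single torus. It carries a Diophantine quasiperiodic motion and has one vanishing normal exponent. It is stable if $\beta<0$ and unstable if $\beta>0$.*

By (2.3), aerosols bifurcate supercritically and bubbles subcritically when

$$
(k^2R-2)\,\omega^2<(k^2+2)\,A^2 .\tag{3.1}
$$

When the opposite inequality holds, the two types are exchanged. Aerosols are then also captured by the vortices, and bubbles are expelled from them.

For $k=0$ the equations do not depend on $\Omega$, so part (b) applies for every small $\varepsilon$. The tori are then products of periodic paths with the circle of phases. Thus aerosols in the steady flow have exactly one attracting path per column for $w\le w^\ast$, and exactly two for $w>w^\ast$, with $w\in J$. This sharpens the finiteness theorem of [5].

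### B. The drift integral

At $\varepsilon=0$, Eq. (2.5) reads $\dot x=-wH_y$, $\dot y=wH_x$, where

$$
H=x-\frac{\sin x\sin y}{w}.
$$

A streamline $H=m$ satisfies Kepler's equation

$$
x-e\sin x=m,\qquad e=\frac{\sin y}{w}.\tag{3.2}
$$

Let $0<m<\pi$. The function $(x-m)/\sin x$ has derivative $D/\sin^2x$, where $D=\sin x-(x-m)\cos x$. Since $D'=(x-m)\sin x$, we have $D\ge\sin m>0$. So for every real $e$, Eq. (3.2) has exactly one root $x(e,m)\in(0,\pi)$, and

$$
r:=1-e\cos x>0,\qquad x_m=\frac1r,\qquad x_e=\frac{\sin x}{r}.
$$

These streamlines are open, with $\dot y=wr>0$. They fill the *channel* $0<H<\pi$.

For $w<1$ there is also a vortex $H<0$. It consists of closed streamlines around the center $(\arccos w,\pi/2)$, where $H$ takes its minimum $m_c$. The map $S$ sends $H$ to $\pi-H$ and produces a second vortex.

By Green's theorem and (2.4), the first-order change of $H$ during one period of a streamline is

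$$
\varepsilon\oint\nabla H\cdot F\,dt=\frac\varepsilon w\oint(F_1\,dy-F_2\,dx)=\varepsilon\beta\,I(m,w),\tag{3.3}
$$

where

$$
I(m,w)=\iint_{0<x<\pi,\ H<m}(\cos2x+\cos2y)\,dx\,dy .
$$

The wall does not contribute to the line integral, because $F_1=0$ there. The integrand of $I$ is $S$-invariant and has zero integral over the column. Hence $I(\pi-m,w)=-I(m,w)$.

We also have $I=\oint(\sin x\cos x\,dy-\sin y\cos y\,dx)$. Add the exact form $d(\sin x\cos x\sin y\cos y)$, and use the relation $\sin x\cos y\,dy=(w-\cos x\sin y)\,dx$, which holds on streamlines. This gives

$$
I=2\oint(w\cos x-\sin y)\cos y\,dx .\tag{3.4}
$$

Along the motion $\cos y\,dx\ge0$. For $m\le0$ we have $\sin y=w(x-m)/\sin x>w$. Therefore

$$
I(m,w)<0\quad\text{for } m_c<m\le0,\ w<1 .\tag{3.5}
$$

For $w\ge1$ there is no vortex, and $I(0,w)=0$.

### C. Concavity

In the channel put

$$
Q(e,m)=\int_m^{x(e,m)}\Big(\cos x'-\frac{x'-m}{\sin x'}\Big)dx' .
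$$

Along a streamline $dQ=(\cos x-e)\,dx$. Integration by parts in (3.4) gives $I=2w\int_0^{2\pi}Q\sin y\,dy$. Next,

$$
Q_m=\frac{\cos x-e}{r}-\cos m+\int_m^x\frac{dx'}{\sin x'} .
$$

We use the identities

$$
\partial_m\frac{\cos x-e}{r}=-\frac{(1-e^2)\sin x}{r^3},\qquad r^2-(1-e^2)\sin^2x=(\cos x-e)^2 .\tag{3.6}
$$

They give $Q_{mm}=\Theta+\sin m-1/\sin m$, where

$$
\Theta(e,m)=\frac{(\cos x-e)^2}{r^3\sin x}.
$$

The terms that do not depend on $y$ integrate to zero, so

$$
I_{mm}=2w\int_0^\pi\big[\Theta(e,m)-\Theta(-e,m)\big]\sin y\,dy .\tag{3.7}
$$

The integrand has a fixed sign.

**Lemma 2.** *For $e>0$ and $0<m<\pi/2$ we have $\Theta(e,m)<\Theta(-e,m)$. At $m=\pi/2$ the difference $\Theta(e,m)-\Theta(-e,m)$ vanishes and has a positive $m$-derivative.*

*Proof.* Write $x_\pm=x(\pm e,m)=\bar x\pm d$ and $\Theta_\pm=\Theta(\pm e,m)$. The difference and the sum of the two Kepler equations give

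$$
d=e\sin\bar x\cos d,\qquad m=\bar x-e\cos\bar x\sin d .
$$

Since $0<x_-<x_+<\pi$ and $m<\pi/2$, it follows that $0<d<\bar x<\pi/2$. In this proof we abbreviate

$$
s=\sin d,\quad c=\cos d,\quad T=\tan d,\quad u=\cot\bar x,\quad \rho=1+dT,\quad E=e^2-1 .
$$

Then $u^2d^2=e^2c^2-d^2$, and

$$
\sin x_\pm=c\sin\bar x\,(1\pm uT),\qquad 1\mp e\cos x_\pm=\rho\mp ud,\qquad e(e\mp\cos x_\pm)=\rho+E\mp ud .
$$

Put $\tau=uT$, $p=ud/\rho$ and $q=ud/(\rho+E)$. We have $0<p<\tau<1$. Also $pq<1$, because $u^2d^2<e^2<\rho(\rho+E)$. With

$$
a_1=\frac{\tau-p}{1-\tau p}\in(0,1),\qquad a_2=\frac{p-q}{1-pq},
$$

we obtain

$$
\frac{\Theta_+}{\Theta_-}=\frac{1-\tau}{1+\tau}\Big(\frac{1-q}{1+q}\Big)^2\Big(\frac{1+p}{1-p}\Big)^3=\frac{1-a_1}{1+a_1}\Big(\frac{1+a_2}{1-a_2}\Big)^2 .
$$

If $e\le1$, then $a_2\le0$ and the last factor is at most $1$.

Now let $e>1$. Eliminating $u^2$ from the denominators gives

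$$
a_1=ud\,\frac{T-d+dT^2}{\Pi-Esc},\qquad a_2=\frac{ud\,E}{(s+d/c)^2+E(\rho-c^2)},
$$

where $\Pi=d-sc+2d^2T$. Drop the positive term $E(\rho-c^2)$, and use $E(\Pi-Esc)\le\Pi^2/(4sc)$. This yields

$$
\frac{2a_2}{a_1}\le\frac{\Pi^2}{2T(sc+d)^2\,(T-d+dT^2)} .
$$

We have $0<d-sc\le\frac23d^3$ and $T-d\ge\frac13d^3$. With the Cauchy–Schwarz inequality these give

$$
\Pi^2\le4d^4\Big(T+\frac d3\Big)^2\le\frac{16}{3}d^4\Big(T^2+\frac{d^2}{3}\Big)\le\frac{16}{3}d^3\,(T-d+dT^2).
$$

Moreover $T\ge d+\frac13d^3+\frac2{15}d^5$ and $s^2\ge d^2-\frac13d^4$, so

$$
T(sc+d)^2\ge d^2T+2ds^2\ge d^3\Big(3-\frac{d^2}{3}+\frac{2d^4}{15}\Big)\ge\frac{67}{24}\,d^3 .
$$

Hence $0<2a_2\le\frac{64}{67}a_1$. For $0\le a<1/2$ one has $\big(\frac{1+a}{1-a}\big)^2\le\frac{1+2a}{1-2a}$. In both cases, therefore,

$$
\frac{\Theta_+}{\Theta_-}\le\frac{1-a_1}{1+a_1}\cdot\frac{1+\frac{64}{67}a_1}{1-\frac{64}{67}a_1}\le1-\frac{3}{67}\,a_1 .
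$$

This proves the inequality.

At $m=\pi/2$ the symmetry $x\to\pi-x$ gives $\Theta_+=\Theta_->0$. For $m<\pi/2$ we have

$$
a_1\ge u(T-d/\rho),\qquad \frac\pi2-m=\frac\pi2-\bar x+udT\le u\rho .
$$

As $m\to\pi/2$ with $e$ fixed, $d$ tends to a limit in $(0,\pi/2)$. So $\Theta_--\Theta_+$ is at least a positive multiple of $\pi/2-m$, which proves the last claim. ∎

### D. Zeros of the drift

**Proposition 3.**

*(i) For every $w>0$, $I_{mm}<0$ on $(0,\pi/2)$ and $I_{mmm}(\pi/2,w)>0$.*

*(ii) The function $I_m(\pi/2,w)$ has exactly one zero $w_c$. This zero is simple and lies in $(0,1)$. The function is positive for $w<w_c$ and negative for $w>w_c$.*

*(iii) For $w_c<w<1$, $I$ has exactly one zero in $(0,\pi/2)$, and it is simple. For all other $w$ it has none.*

*Proof.* Part (i) follows from (3.7) and Lemma 2.

For (ii), put $\lambda=1/w$ and use $e$ as the variable in (3.4):

$$
I=4w^2\int_{-\lambda}^{\lambda}\frac{(\cos x-e)\sin x}{r}\sqrt{\lambda^2-e^2}\,de .
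$$

By (3.6), the $m$-derivative of the fraction is $[(\cos x-e)^2-r\sin^2x]/r^3$. At $m=\pi/2$ write $x=\pi/2+\chi$, so that $\chi=e\cos\chi$. Then

$$
I_m\Big(\frac\pi2,w\Big)=8w^2\int_0^{\lambda}\mathcal K(e)\sqrt{\lambda^2-e^2}\,de,\qquad
\mathcal K=\frac{(e+\sin\chi)^2-(\cos^2\chi+\chi\sin\chi\cos\chi)}{(1+e\sin\chi)^3}.\tag{3.8}
$$

As $e$ runs from $0$ to $\infty$, $\chi$ increases from $0$ to $\pi/2$. The first term of the numerator increases from $0$ to $\infty$. The second decreases from $1$ to $0$, since its $\chi$-derivative is $\chi\cos2\chi-\frac12\sin2\chi<0$. So $\mathcal K$ changes sign exactly once, from negative to positive, at some $e_0$.

For $\lambda\le e_0$ the integral in (3.8) is negative. For $\lambda>e_0$, divide it by $\sqrt{\lambda^2-e_0^2}$ to obtain

$$
\int_0^\lambda\mathcal K(e)\Big(1+\frac{e_0^2-e^2}{\lambda^2-e_0^2}\Big)^{1/2}de .
$$

The square root decreases with $\lambda$ where $\mathcal K<0$ and increases where $\mathcal K>0$. The integral therefore has a positive $\lambda$-derivative. It tends to $+\infty$, because $\mathcal K\sim1/e$. This gives a unique simple zero with the stated signs.

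For $w\ge1$, $I$ is strictly concave on $[0,\pi/2]$ and vanishes at both ends. So $I>0$ in between and $I_m(\pi/2,w)<0$. Hence $w_c<1$.

It remains to prove (iii) for $w<1$. For $w\le w_c$, concavity and $I_m(\pi/2,w)\ge0$ give $I<0$ on $(0,\pi/2)$. For $w_c<w<1$, $I$ is negative at $0$ by (3.5) and positive just to the left of $\pi/2$. By strict concavity it has exactly one zero in between, and this zero is simple. ∎

## IV. Pitchfork bifurcation of tori

Choose $\delta>0$ so that $I<0$ for $m_c<m\le3\delta$ and all $w\in J$. We first work in the part $\delta\le H\le\pi-\delta$ of the channel.

Put $\xi=H-\pi/2$. Let $\theta$ be the angle that advances uniformly along the streamlines, normalized so that $\theta-y$ has zero mean in $y$. Then $S$ acts by $(\xi,\theta)\mapsto(-\xi,\theta+\pi)$. Since $\dot\theta>0$, we can average the autonomous part of (2.5) over $\theta$ to order $N$. We obtain

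$$
\dot\xi=\varepsilon G(\xi)+O(\varepsilon^N),\qquad \dot\theta=\nu(\xi)+O(\varepsilon^N),\qquad \dot\phi=\Omega/\varepsilon .\tag{4.1}
$$

The function $G$ is odd and $\nu>0$ is even. Both depend smoothly on $(w,\Omega,\varepsilon)$. The remainders are $S$-equivariant, and their bounds hold with any prescribed number of derivatives. By (3.3),

$$
G=\frac{\nu\beta}{2\pi}\,I\Big(\frac\pi2+\xi,w\Big)+O(\varepsilon).\tag{4.2}
$$

By Proposition 3(ii), the equation $G'(0)=0$ has a unique solution $w=\bar w(\Omega,\varepsilon)=w_c+O(\varepsilon)$. Put

$$
\mu=w-\bar w,\qquad \varrho=|\xi|+|\mu|^{1/2}.
$$

Proposition 3 shows that near $\xi=\mu=0$,

$$
G=-\beta\,\xi\,\big[c_1\mu-c_2\xi^2+O(\varrho^4)\big],\tag{4.3}
$$

with $c_1,c_2$ positive and bounded away from zero. It also shows that all other zeros of $G$ are simple. Consequently, uniformly for small $\varepsilon$:

- The zeros of $G$ are $0$ and, for $\mu>0$ only, two points $\pm\xi_\ast$ with $\xi_\ast$ of order $\mu^{1/2}$.
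- Around each zero there is an interval, of length proportional to $|\mu|^{1/2}$, on which $|G'|\ge\mathrm{const}\,|\mu|$.
- Outside these intervals $|G|\ge\mathrm{const}\,\varrho^3$.

**Lemma 4.** *Let $G$ have these three properties, let $\mu\ne0$, and consider*

$$
\dot\xi=\varepsilon G(\xi)+P_1(\xi,\vartheta),\qquad\dot\vartheta=\Lambda(\xi)+P_2(\xi,\vartheta),\qquad\vartheta\in\mathbb T^2 .
$$

*Suppose that $\Lambda'=O(1/\varepsilon)$ and*

$$
|P_1|+|\partial_\vartheta P_1|\le\varepsilon^4\varrho^4,\qquad|\partial_\xi P_1|+|\partial_\vartheta P_2|\le\varepsilon^4\varrho^2,\qquad|\partial_\xi P_2|\le1 .\tag{4.4}
$$

*For small $\varepsilon$, each of the intervals contains a unique invariant $C^1$ graph over $\mathbb T^2$. It is normally hyperbolic, attracting if $G'<0$ and repelling if $G'>0$. Every orbit converges to an attracting graph, lies on a repelling one, or leaves the domain.*

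*Proof.* Outside the intervals, $\dot\xi$ has the sign of $G$ and is bounded away from zero. Consider an interval on which $G'<0$. The other case follows by reversing time.

The corresponding strip is forward invariant, and $\varrho$ is of order $|\mu|^{1/2}$ on it. There $\partial_\xi\dot\xi\le-l$, with $l$ of order $\varepsilon|\mu|$. The derivatives $\partial_\vartheta\dot\xi$, $\partial_\xi\dot\vartheta$ and $\partial_\vartheta\dot\vartheta$ are bounded, respectively, by

$$
a=O(\varepsilon^4\mu^2),\qquad b=\mathrm{const}/\varepsilon,\qquad c=O(\varepsilon^4|\mu|).
$$

The slope $\kappa=|\delta\xi|/|\delta\vartheta|$ of a tangent vector obeys

$$
\dot\kappa\le a-(l-c)\kappa+b\kappa^2 .
$$

Both $ab/l^2$ and $c/l$ tend to zero with $\varepsilon$. So the right side is negative at $\kappa_0=l/(8b)$.

The flow therefore preserves the class of graphs with Lipschitz constant $\kappa_0$. It contracts vertical distances at a rate of at least $l-b\kappa_0=7l/8$. Hence there is a unique invariant graph, and it attracts the whole strip. Tangential rates are at most $c+b\kappa_0\le l/4$. The graph is thus normally hyperbolic and $C^1$ [16]. ∎

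Take $N=2n+5$. Then (4.1) satisfies (4.4) whenever $|\mu|\ge\varepsilon^n$. By uniqueness, the central torus is $S$-invariant and the outer tori are exchanged by $S$. This proves statement (i) of Theorem 1(a), with $w^\ast=\bar w$. The stability of the tori is read off from (4.3), as follows.

### A. Supercritical pitchfork

Let $\beta<0$. For $\mu<0$ the zero $\xi=0$ is attracting. For $\mu>0$ it is repelling, and the zeros $\pm\xi_\ast$ are attracting. The field points inward at both edges of the domain, so every orbit in the domain converges to a torus.

### B. Subcritical pitchfork

Let $\beta>0$. All signs in (4.3) are reversed. The central torus repels for $\mu<0$. For $\mu>0$ it attracts exactly those orbits that lie between the two repelling outer tori. Orbits beyond the repelling tori leave the domain in the direction of the vortices.

### C. The bifurcation point

Normal hyperbolicity is lost at $\mu=0$, so part (b) requires a small divisor argument. We follow the scheme of [9,10]. We use Moser's modifying terms theorem [17], in its finitely differentiable and symmetric form [10,18]. The case we need is the following, with $S(\zeta,\vartheta)=(-\zeta,\vartheta+(\pi,0))$.

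**Theorem 5** [10,17,18]. *Fix $\gamma>0$, an integer $\ell\ge2$, and compact boxes of frequencies $\varpi\in\mathbb R^2$ and of parameters $p$. There are $L$, $\eta_0$ and $C$ with the following property.*

*Let $P$ be an $S$-equivariant vector field on $[-1,1]\times\mathbb T^2$, depending on $p$, with $C^L$ norm $\eta\le\eta_0$. Then there are functions $\Delta(\varpi,p)\in\mathbb R^2$ and $\kappa(\varpi,p)\in\mathbb R$, and equivariant maps*

$$
\Phi(\zeta,\vartheta)=\big(\zeta+b_0(\vartheta)+b_1(\vartheta)\zeta,\ \vartheta+a(\vartheta)\big)
$$

*depending on $(\varpi,p)$. The $C^\ell$ norms of $\Delta,\kappa,a,b_0,b_1$ are at most $C\eta$. Whenever*

$$
|\mathbf n\cdot\varpi|\ge\gamma|\mathbf n|^{-2}\quad\text{for all }\mathbf n\in\mathbb Z^2\setminus\{0\},\tag{4.5}
$$

*the map $\Phi$ transforms $(\varpi+\Delta)\partial_\vartheta+\kappa\zeta\partial_\zeta+P$ into $(\varpi+O(\zeta))\partial_\vartheta+O(\zeta^2)\partial_\zeta$.*

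The symmetry excludes a constant modifying term in the $\zeta$ direction. We fix a small $\gamma$ and take $\ell=30$ and $N=L+30$.

*Step 1: Rescaling.* Let $\nu_c$ be the value of $\nu(0)$ at $w=w_c$, $\varepsilon=0$. Divide the range of $\hat\omega=\Omega/\varepsilon$ into intervals $[j\nu_c,(j+2)\nu_c]$ with $j$ even, so that $j=O(1/\varepsilon)$. On one such interval, use the variables

$$
\vartheta=(\theta,\ \phi-j\theta),\qquad \zeta=\xi/\varepsilon^{10},\qquad p=(w,\ \hat\omega-j\nu_c).
$$

Since $j$ is even, $S$ has the required form. The field (4.1) becomes $\varpi^0\partial_\vartheta+\kappa^0\zeta\partial_\zeta+P$, where

$$
\varpi^0=\big(\nu(0),\ \hat\omega-j\nu(0)\big),\qquad \kappa^0=\varepsilon G'(0).
$$

Because $\nu$ is even and $G$ is odd, their nonlinear parts contribute $O(\varepsilon^{19})$ to the $C^L$ norm of $P$. The remainder in (4.1) contributes $O(\varepsilon^{N-10}j^{L+1})=O(\varepsilon^{19})$. So $\eta=O(\varepsilon^{19})$.

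*Step 2: Removing the modifying terms.* We solve

$$
\varpi+\Delta(\varpi,p)=\varpi^0(p),\qquad \kappa(\varpi,p)=\kappa^0(p).
$$

For $|w-\bar w|\le\varepsilon$ the vector $\varpi^0$ stays in a fixed box, and the first equation determines $\varpi$. In the second equation, $\partial_w\kappa^0$ is of exact order $\varepsilon$, while the left side is $O(\varepsilon^{18})$ in $C^1$. The implicit function theorem gives a solution $w^\ast(\hat\omega)$, $\varpi(\hat\omega)$. It is $O(\varepsilon^{10})$-close in $C^1$ to $\bar w$, $\varpi^0|_{w=\bar w}$.

At $w=\bar w$ we have $\nu(0)=\nu_c+O(\varepsilon)$ in $C^1$ as a function of $\Omega$. Its $\hat\omega$-derivative is therefore $O(\varepsilon^2)$, and

$$
\varpi_1=\nu_c+O(\varepsilon),\qquad \frac{d\varpi}{d\hat\omega}=(0,1)+O(\varepsilon).
$$

Condition (4.5) can thus fail only for $|n_1|\le\mathrm{const}\,|n_2|$. Each such $\mathbf n$ excludes a set of $\hat\omega$ of measure $O(\gamma|\mathbf n|^{-3})$. Summing over $\mathbf n$ and over the intervals, the excluded values of $\Omega$ have measure $O(\gamma)$.

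*Step 3: Normal form.* Fix a value of $\Omega$ that is not excluded, and take the map $\Phi$ at $w=w^\ast$. It is affine in $\zeta$. In the variable $\xi$ it therefore extends to the whole domain, where it is $O(\varepsilon^{19})$-close to the identity. Apply this one map for all $w\in J$, and from now on put $\mu=w-w^\ast$.

The system has the form of Lemma 4, with $\Lambda=(\nu,\hat\omega-j\nu)$ and a remainder $O(\varepsilon^{18})$. At $\mu=0$ the total field is $(\varpi+O(\xi))\partial_\vartheta+O(\xi^2)\partial_\xi$.

Give $\xi$ the weight $1$, $\mu$ the weight $2$ and $\partial_\xi$ the weight $-1$. All Taylor terms other than $\varpi\partial_\vartheta$ then have positive weight. We remove the $\vartheta$-dependent parts of the terms of weight $1$, and then those of weight $2$. Each step solves equations

$$
\varpi\cdot\partial_\vartheta Y=\text{a function with zero mean},
$$

which is possible by (4.5). Each step preserves the symmetry, and costs at most six derivatives and one factor $1/\varepsilon$.

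Absorb the remaining terms of weight at most $2$ into $\varepsilon G$ and $\Lambda$. The new $G$ is odd, differs from the old one by $O(\varepsilon^{15})$, and satisfies $G'(0)=0$ at $\mu=0$. It therefore obeys (4.3) and has the three properties listed there. By Taylor's theorem, the new remainders satisfy

$$
P_1,\ \partial_\vartheta P_1=O(\varepsilon^{16}\varrho^4),\qquad \partial_\xi P_1,\ \partial_\vartheta P_2=O(\varepsilon^{16}\varrho^3),\qquad\partial_\xi P_2=O(\varepsilon^{16}).
$$

So (4.4) holds, and Lemma 4 applies for every $\mu\neq0$.

At $\mu=0$ the torus $\xi=0$ carries the linear flow with frequency $\varpi$. Elsewhere $\dot\xi=\varepsilon G+O(\varepsilon^{16}\xi^4)$, which has the sign of $\beta\xi$. Since $\gamma$ is arbitrary, the claims about tori in Theorem 1(b) follow.

### D. Vortices and separatrices

It remains to prove statement (ii). By symmetry it suffices to study (2.5) in the region $H\le2\delta$.

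The unperturbed field has three zeros there, all nondegenerate. They are the center and the saddles $(0,y_1)$ and $(0,y_2)$, where $y_1=\arcsin w$ and $y_2=\pi-y_1$. By the implicit function theorem, each continues to an orbit with the period of the forcing. This orbit is $O(\varepsilon^N)$-close to a zero of the autonomous part of (2.5). The saddle orbits lie on the wall, and every orbit on the wall converges to one of them.

Shift the coordinates near the center, using a cutoff, so that the vortex orbit is fixed at the center. This changes $\nabla H\cdot F$ by a total time derivative, so (3.3) is unaffected.

Consider successive crossings of the segment $y=\pi/2$, $x>\arccos w$. We claim that an orbit crossing it at level $m$ either converges to a saddle orbit or crosses again, with

$$
\Delta H=\varepsilon\beta\,I(m,w)\,(1+o(1)).\tag{4.6}
$$

Here $o(1)$ tends to zero with $\varepsilon$, uniformly for $m_c<m\le2\delta$.

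*Away from $m_c$ and $0$,* this is (3.3).

*Near the center,* the perturbation vanishes at the center, so the error in (3.3) is $O(\varepsilon^2(m-m_c))$. On the other hand, $-I$ is of order $m-m_c$, because $\cos2x+\cos2y=2w^2-2<0$ at the center.

*Near $m=0$,* fix a small $\eta>0$. The wall is invariant and $H$ vanishes on it, so $\dot H=O(\varepsilon x)$. For $x\le\eta$,

$$
\dot x=x\big(\cos y+O(\eta^2+\varepsilon)\big),\qquad\dot y=w-\sin y+O(\eta^2+\varepsilon).
$$

An orbit with small $|m|$ follows the separatrix to a neighborhood of $(0,y_2)$, where $x$ decays exponentially. If it stays there, it converges to the saddle orbit. Otherwise it moves along the wall, in a bounded time, to a neighborhood of $(0,y_1)$. There $x$ grows exponentially, and the orbit leaves along the separatrix.

During this passage $\int x\,dt=O(\eta)$, so $H$ changes by $O(\varepsilon\eta)$. The rest of the circuit takes a bounded time and is a regular perturbation of the separatrix. Hence $\Delta H=\varepsilon(\beta I(0,w)+O(\eta))$ when $|m|$ and $\varepsilon$ are small compared with a bound that depends on $\eta$. Since $I(0,w)<0$ and $\eta$ is arbitrary, (4.6) follows.

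The same description shows that every orbit that remains in the region, other than the vortex orbit, reaches the segment or converges to a saddle orbit.

Throughout the region $I<0$. If $\beta<0$, then $H$ increases at each crossing. The vortex orbit repels, and every other orbit that does not converge to a saddle enters the domain of Section IV A. If $\beta>0$, then $H$ decreases at each crossing, and such orbits converge to the vortex orbit. Together with Lemma 4, this accounts for all orbits on the slow manifold.

The orbits on the slow manifold that do not converge to a stable set are the repelling tori, the repelling vortex orbits and the stable manifolds of the saddles. Their union has measure zero. The $C^1$ fibration of Section II A carries these conclusions to the full phase space. This completes the proof of Theorem 1. ∎

## V. Summary

For weak inertia and fast forcing, the drift of the particles across streamlines is the product of two factors.

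The first factor, $I$, depends only on the streamline and the settling speed. Its concavity allows exactly one pitchfork bifurcation, at $w_c$. In the notation of [8], where $W=(1/R-3/2)\,Q\,\alpha^{2/3}$ with a gravity parameter $Q$, the critical size is

$$
\alpha^\ast=\left(\frac{w_c+O(\varepsilon)}{|(1/R-3/2)\,Q|}\right)^{3/2}.
$$

The second factor, $\beta$, contains the mass ratio and the forcing, and it decides the type of the bifurcation. It changes sign at neutral buoyancy, which explains the difference between aerosols and bubbles seen in [8]. If $k^2R>2$, it changes sign again at the threshold (3.1). For the amplitude $k=2.72$ used in [8], the reversal occurs at $\omega/A\approx2.35$ for $R=0.5$ and at $\omega/A\approx1.32$ for $R=1$.

The two bifurcation points reported in [8] have $\omega/A\approx0.77$ and $0.62$. Both satisfy (3.1), and the tori and vortex orbits reported near them are those of our table. However, these points have $\varepsilon\approx2.5$ and $1.2$. Our theorem is asymptotic, with no explicit bound on $\varepsilon$, so it does not certify those particular values.

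The theorem also leaves open the transition at $\beta=0$, and the dynamics inside the thin windows for $\Omega\notin K_\varepsilon$. Finally, it concerns the model (2.1). The history force can be significant when $\omega$ is comparable to $A$, and including it would change the coefficient (2.3).

## References

[1] M. R. Maxey and J. J. Riley, Phys. Fluids **26**, 883 (1983).

[2] H. Stommel, J. Mar. Res. **8**, 24 (1949).

[3] M. R. Maxey and S. Corrsin, J. Atmos. Sci. **43**, 1112 (1986).

[4] M. R. Maxey, Phys. Fluids **30**, 1915 (1987).

[5] J. Rubin, C. K. R. T. Jones, and M. Maxey, J. Nonlinear Sci. **5**, 337 (1995).

[6] G. Haller and T. Sapsis, Physica D **237**, 573 (2008).

[7] M. Levi and A. Okunev, *Thick Arnold tongues*, arXiv:2411.00175.

[8] J. C. Zahnow and U. Feudel, *Moving finite size particles in a flow: a physical example for pitchfork bifurcations of tori*, arXiv:0811.1150.

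[9] A. Chenciner and G. Iooss, Arch. Ration. Mech. Anal. **69**, 109 (1979).

[10] H. W. Broer, G. B. Huitema, F. Takens, and B. L. J. Braaksma, *Unfoldings and bifurcations of quasi-periodic tori*, Mem. Amer. Math. Soc. **83**, no. 421 (1990).

[11] J. Champanerkar and D. Blackmore, *Pitchfork bifurcations of invariant manifolds*, arXiv:math/0411467.

[12] S. Agarwal, B. Rallabandi, and S. Hilgenfeldt, Phys. Rev. Fluids **3**, 104201 (2018).

[13] *Time-averaged dynamics of compressible particles in oscillatory gradient flows*, arXiv:2310.00842.

[14] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[15] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).

[16] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977).

[17] J. Moser, Math. Ann. **169**, 136 (1967).

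[18] F. Wagener, *A parametrised version of Moser's modifying terms theorem*, Discrete Contin. Dyn. Syst. Ser. S **3**, 719 (2010).
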